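\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\heis{\mathfrak{heis}}
\newcommand\cU{\mathcal U}
\newcommand\om{\omega}
\DeclareMathOperator{\Real}{Re}
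\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\arraystretch}{1.25}

\title{Complex structures of splitting type beyond dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the unimodular non-nilpotent Lie algebras with a complex structure of splitting type in dimension eight, and in every dimension when the commutator of the nilradical has dimension at most one. For all of them we determine exactly when the simply-connected Lie group has a lattice, which also completes the picture in dimension six. In dimension ten we obtain the Lie algebras of all solvmanifolds of splitting type that are not finitely covered by a nilmanifold.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent An endomorphism $J$ of a real Lie algebra $\fg$ is a complex structure if $J^2=-\mathrm{Id}$ and
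\begin{equation}\label{nij}
[JX,JY]-[X,Y]=J\big([JX,Y]+[X,JY]\big),\qquad X,Y\in\fg .
\end{equation}
If the simply-connected group $G$ of $\fg$ has a cocompact lattice $\Gamma$, then $J$ makes $\Gamma\backslash G$ a compact complex manifold. One therefore asks which Lie algebras carry a complex structure, and which of the corresponding groups have lattices. In dimension six, Salamon \cite{Sal} answers the first question for nilpotent algebras. For strongly unimodular solvable algebras the answer is completed by Fino and Paradiso \cite{FP1,FP2} and by Tolcachier \cite{Tol}. In dimension eight it is open even in the nilpotent case, see \cite{BMT}.

The structures of \emph{splitting type} were introduced by Kasuya \cite{Kas}, who showed how to compute their Dolbeault cohomology. They live on groups $\C^n\ltimes N$, where $\C^n$ acts holomorphically and semisimply on a nilpotent group $N$ with a left-invariant complex structure. Angella, Otal, Ugarte and Villacampa prove in \cite[Theorem 1.7]{AOUV} that in dimension six the unimodular non-nilpotent Lie algebras with such a structure form twelve algebras or families $\fs_1,\dots,\fs_{12}$. That theorem does not say which of them come from compact manifolds. Lattices for particular members are constructed in \cite{AOUV,Bock,CM,Tol}. In higher dimension, Cattaneo \cite{Cat} studies a class of quotients of $\C\ltimes\C^k$, and Cao and Zheng \cite{CZ} give lattice criteria for algebras having an abelian ideal of codimension two with non-abelian quotient. We know of no classification of splitting type beyond dimension six.

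In this paper we extend the classification and make it exact with respect to lattices. Section~\ref{sec:alg} deals with the Lie algebras. Theorem~\ref{thm:AH} covers, in every dimension, those whose nilradical has commutator of dimension at most one. This class contains all the algebras of \cite[Theorem 1.7]{AOUV}. Theorem~\ref{thm:eight} covers every $N$ of real dimension six, for any $n$, and gives the complete list in dimension eight. Both results include the isomorphisms between members of the lists.

In Section~\ref{sec:lat} we give necessary and sufficient conditions for a lattice to exist on each of these groups (Theorems~\ref{thm:latAH}, \ref{thm:lat6} and~\ref{thm:lat8}). In dimension six this settles the indecomposable families, and it corrects the condition for $\fs_6^{\alpha,\beta}$ stated in \cite[Remark 1.17]{AOUV}.

Section~\ref{sec:ten} treats $N$ of real dimension eight. No list of these groups is available, but a lattice on which the action has an eigenvalue off the unit circle restricts $N$ severely. Apart from the algebras of Theorem~\ref{thm:AH}, exactly thirteen families occur (Theorem~\ref{thm:ten}). Thus, up to real dimension ten, a solvmanifold of splitting type either is finitely covered by the product of a torus and a nilmanifold, or has its Lie algebra in one of our lists (Corollary~\ref{cor:ten}). We do not list the ten-dimensional algebras of the first kind. Remark~\ref{rem:limit} explains why a complete list in dimension twelve or more would contain the open nilpotent problem.

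\section{The Lie algebras with complex structures of splitting type}\label{sec:alg}

\subsection{Structure equations and weights}

\begin{definition}[cf.\ {\cite[Assumption 1.1]{Kas}}]\label{def}
A complex structure of \emph{splitting type} on $\fg$ is given by a decomposition $\fg=\fa\ltimes\fn$, where $\fa=\C^n$ is abelian, $\fn$ is nilpotent of real dimension $2k$ with a complex structure $J$, and $\fa$ acts by semisimple derivations commuting with $J$. A \emph{solvmanifold of splitting type} is a quotient of $G=\fa\ltimes N$ by a lattice $\Gamma_\fa\ltimes\Gamma_N$ such that invariant forms compute the Dolbeault cohomology of $\Gamma_N\backslash N$.
\end{definition}

Throughout, $d$ is the differential of $\fn$ and $\fz$ is its centre. We write $\om^{1\bar2}=\om^1\wedge\overline{\om^2}$, and so on. Diagonalizing the action gives a basis $\om^1,\dots,\om^k$ of $(1,0)$-forms of $\fn$ and $\R$-linear maps $\lambda_j=a_j+ib_j\colon\fa\to\C$, the \emph{weights}, such that $\fg$ has structure equations
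\begin{equation}\label{eqs}
d_\fg\om^j=d\om^j+\om^j\wedge\lambda_j,\qquad d_\fg\fa^*=0 .
\end{equation}
The form $\overline{\om^j}$ has weight $\bar\lambda_j$, weights add under products, and each $d\om^j$ is homogeneous of weight $\lambda_j$. Conversely, any $(\fn,J)$ and any weights with this homogeneity property define through \eqref{eqs} a complex structure of splitting type. The algebra $\fg$ is unimodular if and only if $\sum a_j=0$. It is nilpotent if and only if all $\lambda_j$ vanish, and it is \emph{of type} (I) if all $a_j$ vanish.

Let $\ft\subset\mathrm{Der}(\fn)$ and $\fk\subset\fa$ be the image and the kernel of the action. We regard $\ft$ as a real subspace of $\C^k$ by means of the weights. The nilradical of $\fg$ is $\fm=\fk\oplus\fn$. If $\dim\fk\ge2$, a plane of $\fk$ can be moved into $\fn$. So one can always arrange that $\dim\fk\le1$, and then $\fg$ determines $n$ and $k$.

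We classify real Lie algebras, so we allow changes of coframe, such as $\om^j\mapsto\overline{\om^j}$, that alter $J$. The first lemma does not involve $J$.

\begin{lemma}\label{lem:iso}
Suppose $\dim\fa=\dim\fa'$. Then $\fa\ltimes\fn\cong\fa'\ltimes\fn'$ if and only if some isomorphism $\fn\to\fn'$ conjugates $\ft$ onto $\ft'$.
\end{lemma}

\begin{proof}
Sufficiency is clear. For the converse, let $\fn^\ft$ be the zero weight space. Then $\fa\oplus\fn^\ft$ is a Cartan subalgebra, and $\ft$ consists of the semisimple parts of its elements acting on $\fm$. Cartan subalgebras of a solvable Lie algebra are conjugate \cite[Ch.~VII, \S3]{Bou}. Hence there is an isomorphism $F\colon\fm\to\fm'$ conjugating $\ft$ onto $\ft'$. The space of central elements of $\fm'$ killed by $\ft'$ contains $F(\fk)$ and $\fk'$, which have the same dimension. A generic subspace $\fk''$ of it of that dimension is complementary to both $F(\fn)$ and $\fn'$. So $\fn\cong\fm'/\fk''\cong\fn'$ equivariantly.
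\end{proof}

\begin{lemma}\label{lem:line}
Let $U,U'\subset\fn$ be $J$-invariant subspaces with $\dim_\R[U,U']\le1$. Then $[JY,JY']=[Y,Y']$ for $Y\in U$ and $Y'\in U'$. In particular, both kernels of the bracket $U\times U'\to\fn$ are $J$-invariant.
\end{lemma}

\begin{proof}
The two sides of \eqref{nij} lie in $[U,U']$ and $J[U,U']$, which intersect trivially.
\end{proof}

\subsection{Nilradicals with commutator of dimension at most one}

\begin{theorem}\label{thm:AH}
Let $\fg$ be a unimodular Lie algebra whose nilradical has commutator of dimension at most one. Then $\fg$ admits a complex structure of splitting type if and only if it is isomorphic to an algebra \eqref{eqs} of one of the following types.
\begin{enumerate}
\item[(A)] $\fn=\C^k$, with any weights satisfying $\sum a_j=0$.
\item[(H)] The coframe consists of closed forms $\om^1,\dots,\om^r$, $\eta^1,\dots,\eta^s$, $\theta^1,\dots,\theta^s$, $\zeta^1,\dots,\zeta^p$, where $r+s\ge1$, and of a form $\tau$ with
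$$d\tau=\sum_j\om^j\wedge\overline{\om^j}+\sum_l\big(\eta^l\wedge\overline{\theta^l}+\theta^l\wedge\overline{\eta^l}\big).$$
The weights of $\om^j,\eta^l,\theta^l,\zeta^m,\tau$ are $\mu+ib_j$, $\mu+\nu_l$, $\mu-\bar\nu_l$, $\kappa_m$, $2\mu$. Here $\mu$ and $b_j$ are real, $\Real\nu_l\ne0$, and $(r+2s+2)\mu+\sum\Real\kappa_m=0$.
\end{enumerate}
For fixed $n$ and $k$, the only isomorphisms come from linear changes of $\fa$ and the following operations. In {\rm(A)}, one may reorder the weights and conjugate any of them. In {\rm(H)}, one may reorder each of the lists $(b_j)$, $(\nu_l)$, $(\kappa_m)$, conjugate any $\nu_l$ or $\kappa_m$, change the sign of any $\nu_l$, and change the signs of all the $b_j$ simultaneously.
\end{theorem}

\begin{proof}
The listed equations are homogeneous, so they define complex structures of splitting type. The abelian case follows from \eqref{eqs} and Lemma~\ref{lem:iso}.

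Suppose that $[Y,Y']=\sigma(Y,Y')X$ with $\sigma\neq0$. The vector $X$ is central and has a real weight $2\mu$. By Lemma~\ref{lem:line}, $\sigma$ is of type $(1,1)$ and $\fz=\ker\sigma$ is $J$-invariant. Choose $\ft$-invariant complex subspaces with $\fn=V\oplus\fz$ and $\fz=U\oplus\C X$. On $V$, the form $\sigma$ corresponds to a non-degenerate Hermitian form, which pairs the weight space of $\mu+\nu$ with that of $\mu-\bar\nu$. If $\Real\nu\ne0$, dual bases of these two spaces give the forms $\eta^l,\theta^l$. If $\Real\nu=0$, we diagonalize and obtain terms $\pm\om^j\wedge\overline{\om^j}$. A negative sign is removed by conjugating $\om^j$. This gives (H), where the last condition is unimodularity.

The operations on $\nu_l$ are realized by $(\eta^l,\theta^l)\mapsto(\theta^l,\eta^l)$ and $(\eta^l,\theta^l)\mapsto(\overline{\eta^l},-\overline{\theta^l})$. The sign change of the $b_j$ is realized by conjugating all the forms and changing the sign of $\tau$. The other operations are obvious. Conversely, the weights on $[\fn,\fn]$, $\fz$ and $\fn/\fz$ determine all the data up to these operations, except for the signs of the $b_j$. For $b\neq0$, the Hermitian form $i\sigma(Y,\bar Y)$ on the weight space of $\mu+ib$ in $(\fn/\fz)\otimes\C$ has signature $(\#\{j:b_j=b\},\#\{j:b_j=-b\})$, up to a sign independent of $b$. Since $\sigma$ is unique up to scale, Lemma~\ref{lem:iso} finishes the proof.
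\end{proof}

If $k\le2$, then $\fn$ is abelian or $\heis_3\oplus\R$, where $\heis_m$ is the Heisenberg algebra of dimension $m$. So for $(n,k)=(1,2)$ we recover \cite[Theorem 1.7]{AOUV}. The algebra $\fs_1$ is (H) with $(r,s,p)=(1,0,0)$, and the others are of type (A), with the weights shown in Table~\ref{tab:six}.

\subsection{Eight-dimensional Lie algebras}

From now on $a,b,c,f$ denote real linear forms on $\fa$, not necessarily independent, and
$$\Theta=\om^{1\bar2}+\om^{2\bar1}.$$

\begin{theorem}\label{thm:eight}
The unimodular non-nilpotent Lie algebras with a complex structure of splitting type and $k=3$ are, up to isomorphism, those of Table~\ref{tab:eight}, with weights not all zero. In particular, a unimodular non-nilpotent Lie algebra of dimension $8$ admits such a structure if and only if it is isomorphic to an algebra of Table~\ref{tab:eight} with $\fa=\R^2$, or to the algebra $\R^4\ltimes\C^2$ with weights $(a+ib,-a+ic)$, where $a,b,c$ are independent.

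Fix $n$. Different rows give non-isomorphic algebras, and each of the rows $4$--$11$ gives a single algebra. In rows $1$--$3$, the isomorphisms are generated by linear changes of $\fa$ together with: $(a,b,c)\mapsto(-a,c,b)$ and $(a,b,c)\mapsto(a,-b,-c)$ in row $1$; $b\mapsto-b$ in row $2$; signed permutations of $(b,c)$ in row $3$.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&$\fn$&$d\om^2$&$d\om^3$&weights&lattice\\\hline
A&$\R^6$&$0$&$0$&$a_1+a_2+a_3=0$&Theorem~\ref{thm:latAH}\\
H1&$\fh_8$&$0$&$\om^{1\bar1}$&$(a+ib,-3a+ic,2a)$&$a=0$ and (L)\\
H2&$\fh_3$&$0$&$\om^{1\bar1}+\om^{2\bar2}$&$(ib,ic,0)$&(L)\\
H3&$\fh_3$&$0$&$\Theta$&$(a+ib,-a+ib,0)$, $a\ne0$&(L)\\\hline
1&$\fh_5$&$0$&$\om^{12}$&$(a+ib,-a+ic,i(b+c))$&(L)\\
2&$\fh_6$&$0$&$\om^{12}+\om^{1\bar2}$&$(a+ib,-a,ib)$&$a=0$\\
3&$\fh_2$&$0$&$\om^{1\bar1}+i\om^{2\bar2}$&$(ib,ic,0)$&(L)\\
4&$\fh_2$&$0$&$\om^{12}+\Theta$&$(a,-a,0)$&always\\
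5&$\fh_4$&$0$&$\om^{1\bar1}+i\Theta$&$(ib,ib,0)$&always\\
6&$\fh_4$&$0$&$2\om^{12}+\Theta$&$(a,-a,0)$&always\\
7&$\fh_7$&$\om^{1\bar1}$&$\om^{12}+\om^{1\bar2}$&$(ib,0,ib)$&always\\
8&$\fh_{15}$&$\om^{1\bar1}$&$\om^{12}$&$(ib,0,ib)$&always\\
9&$\fh_{16}$&$\om^{1\bar1}$&$\om^{12}-\om^{1\bar2}$&$(ib,0,ib)$&always\\
10&$\fh_{19}^-$&$\om^{13}+\om^{1\bar3}$&$i(\om^{1\bar2}-\om^{2\bar1})$&$(ib,ib,0)$&always\\
11&$\fh_{26}^+$&$\om^{13}+\om^{1\bar3}$&$i(\om^{1\bar1}+\om^{1\bar2}-\om^{2\bar1})$&$(ib,ib,0)$&always\\\hline
\end{tabular}
\medskip
\caption{The case $k=3$. Here $d\om^1=0$, and $\fn$ is named as in \cite{COUV}. The last column is established in Section~\ref{sec:lat}.}\label{tab:eight}
\end{table}

We begin with a lemma that will also serve in Section~\ref{sec:ten}. For a complex $2$-form $\Omega$, put $P(\Omega)=\langle\Real\Omega,\Imag\Omega\rangle_\R$. Let $V_1,V_2$ be real planes with complex coframes $\om^1=e^1+ie^2$ and $\om^2=e^3+ie^4$, of weights $a+ib_1$ and $-a+ib_2$. We view the $2$-forms in $V_1^*\otimes V_2^*$ as real $2\times2$ matrices. For $\Omega=t\,\om^{12}+t'\Theta$ with $t,t'\in\R$, we have $\Real\Omega=t(e^{13}-e^{24})$ and $\Imag\Omega=(t-2t')e^{14}+(t+2t')e^{23}$. Hence
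\begin{equation}\label{det}
\det(x\Real\Omega+y\Imag\Omega)=-t^2x^2+(4t'^2-t^2)y^2 .
\end{equation}

\begin{lemma}\label{lem:planes}
Let $P\subset V_1^*\otimes V_2^*$ be a $\ft$-invariant plane. After choosing new weight coframes of $V_1$ and $V_2$, and possibly exchanging the two, we have $P=P(\Omega)$, where $\Omega$ is one of
$$\om^{12};\qquad \om^{12}+\om^{1\bar2}\ \ (b_2=0);\qquad \om^{12}+\Theta\ \text{ or }\ 2\om^{12}+\Theta\ \ (b_1=b_2=0).$$
The plane contains an invertible matrix in all cases except the second.
\end{lemma}

\begin{proof}
Suppose first that $b_1\ne0$. The forms $\om^{12},\om^{1\bar2}$ and their conjugates have weights $i(\pm b_1\pm b_2)$. If $P$ has weight zero, it is the whole zero weight space, which is $P(\om^{12})$ or $P(\om^{1\bar2})$. A non-zero weight cannot be shared by a monomial containing $\om^1$ and one containing $\overline{\om^1}$. So in all cases $P=P(\om^1\wedge\eta)$ for a weight vector $\eta\in V_2^*\otimes\C$. If $\eta\wedge\bar\eta\ne0$, take $\om^2=\eta$. Otherwise $\eta$ is a multiple of a real form and $b_2=0$, which is the second case. The case $b_2\neq0$ is symmetric.

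If $b_1=b_2=0$, then $\GL(V_1)\times\GL(V_2)$ commutes with $\ft$. A plane of singular matrices has a common kernel or a common image, which is again the second case. Any other plane is equivalent to $\langle I,M\rangle$ with $M\ne0$ traceless, and $M$ is determined up to scale and conjugation by the sign of $\det M$. So there are three orbits. They are represented by subalgebras isomorphic to $\C$, $\R\times\R$ and $\R[x]/(x^2)$, on which the determinant is definite, indefinite and of rank one, respectively. By \eqref{det}, the three remaining forms $\Omega$ realize these orbits.
\end{proof}

Recall that $J$ is \emph{nilpotent} if the filtration given by $W_0=0$ and $W_{j+1}=\{\om\in\fn^{1,0}:d\om\in\Lambda^2(W_j\oplus\overline{W_j})\}$ exhausts the space $\fn^{1,0}$ of $(1,0)$-forms. In the next two propositions $\fg$ is unimodular and non-nilpotent, $k=3$, and $\dim[\fn,\fn]\ge2$.

\begin{proposition}\label{prop:nil}
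If $J$ is nilpotent, then $\fg$ is isomorphic to an algebra in rows $1$--$9$.
\end{proposition}

\begin{proof}
The filtration is $\ft$-invariant, so we can adapt the weight coframe to it. After rescaling, $d\om^1=0$, $d\om^2=\epsilon\,\om^{1\bar1}$ with $\epsilon=2-\dim W_1\in\{0,1\}$, and
$$d\om^3=\Omega=\rho\,\om^{12}+A\,\om^{1\bar1}+B\,\om^{1\bar2}+C\,\om^{2\bar1}+D\,\om^{2\bar2}.$$

\emph{Case $\epsilon=0$.} Here $P=P(\Omega)$ is a plane, and the pair $(\fn,\ft)$ is determined by $P$ and the action on $V_1\oplus V_2$. If $(\rho,B,C)\ne0$, then $a_3=a_1+a_2$. Otherwise $AD\ne0$, so $a_3=2a_1=2a_2$, and the same relation holds. Unimodularity gives $a_3=0$ and $a_2=-a_1$. If $A=D=0$, Lemma~\ref{lem:planes} yields rows 1, 2, 4 and 6.

If $(A,D)\ne0$, then $\lambda_3$ equals $2a_1$ or $2a_2$. So the weights are $(ib_1,ib_2,0)$, and $P$ consists of invariant forms. When $b_1\ne\pm b_2$, this forces $P=\langle i\om^{1\bar1},i\om^{2\bar2}\rangle$, which is row 3. Otherwise, conjugating $\om^2$ if necessary, we have $b_1=b_2\ne0$, and $P$ is a plane of Hermitian matrices. The group $\GL(2,\C)$ commutes with $\ft$. It acts on Hermitian matrices through dilations and the connected Lorentz group of the determinant, so it has three orbits of planes: timelike, degenerate and spacelike. They are represented by $P(\om^{1\bar1}+i\om^{2\bar2})$, $P(\om^{1\bar1}+i\Theta)$ and $P(\om^{1\bar2})$. These give row 3, row 5 and, after conjugating $\om^2$, row 1.

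\emph{Case $\epsilon=1$.} Now $d\Omega=0$ gives $D=0$, and $(\rho,B,C)\neq0$ because $\om^3-A\om^2$ is not closed. Hence $\lambda_2=2a_1$ and $a_3=3a_1$, so $a_1=0$ by unimodularity. The weights are $(ib,0,\pm ib)$ with $b\neq0$. It follows that $A=0$, and that either $C=0$ or $\rho=B=0$. Write $\om^2=y+ix$ with $x,y$ real, so that $dy=0$. Conjugating $\om^3$ if $C\ne0$, we obtain $d\om^3=\om^1\wedge(px+qy)$ with $(p,q)\in\C^2\setminus\{0\}$. The real changes $x\mapsto x+ty$, $y\mapsto sy$ preserve $d\om^2$ and the weights. They turn $px+qy$ into a multiple of $y$ if $p=0$, of $y+ix$ if $q/p\notin\R$, and of $x$ if $q/p\in\R$. Rescaling $\om^3$ gives rows 7, 8 and 9.
\end{proof}

\begin{proposition}\label{prop:nonnil}
If $J$ is not nilpotent, then $\fg$ is isomorphic to an algebra in rows $10$--$11$.
\end{proposition}

\begin{proof}
By \cite{UV} (see also \cite{COUV}), every non-nilpotent complex structure on a six-dimensional nilpotent Lie algebra has a $(1,0)$-coframe with
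$$d\om^1=0,\quad d\om^2=\om^{13}+\om^{1\bar3},\quad d\om^3=i\epsilon\,\om^{1\bar1}\pm i(\om^{1\bar2}-\om^{2\bar1}),\qquad\epsilon\in\{0,1\}.$$
Let $\delta$ be the transpose of an element of $\ft$. It preserves the line $\langle\om^1\rangle$ of closed $(1,0)$-forms. Hence it also preserves $\langle\om^1,\om^2\rangle=\{\om\in\fn^{1,0}:\om^1\wedge d\om=0\}$. Write
$$\delta\om^1=\mu_1\om^1,\qquad\delta\om^2=\mu_2\om^2+r\om^1,\qquad\delta\om^3=\mu_3\om^3+q\om^2+p\om^1.$$
The coefficients of $\om^{13}$ and $\om^{1\bar2}$ in $d\delta\om^3=\delta d\om^3$ give $q=0$ and $\mu_3=\mu_1+\bar\mu_2$. Then $d\delta\om^2=\delta d\om^2$ gives $p=0$, $\mu_3\in\R$ and $\mu_2=\mu_1+\mu_3$. Thus $\Real\mu_1=0$, and unimodularity gives $\mu_3=0$. So $\mu_1=\mu_2$, and $r=0$ by semisimplicity. The weights are therefore $(ib,ib,0)$. Conjugating $\om^3$ exchanges the two signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
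Every row is homogeneous and unimodular, and so gives an algebra of the required kind. The converse follows from Theorem~\ref{thm:AH} and Propositions~\ref{prop:nil} and~\ref{prop:nonnil}. In dimension eight we may assume $\dim\fk\le1$. Then $(n,k)=(1,3)$, unless $k\le2$ and $\dim\ft\ge3$. By Theorem~\ref{thm:AH}, the latter happens only for the stated algebra $\R^4\ltimes\C^2$.

Two rows either have non-isomorphic $\fn$, or exactly one of them is of type (I). So they are distinguished by Lemma~\ref{lem:iso}. In rows 4--11 the line $\ft$ does not depend on the parameter. The operations listed for rows 1--3 are realized by permuting and conjugating the forms, followed by a change of basis in $\langle\om^3,\overline{\om^3}\rangle$. The weights on $\fn/\fz$, $\fz$ and $[\fn,\fn]$ show that there are no others. In row 1, note that $(b,c)\mapsto(b,-c)$ preserves $\pm(b+c)$ only when $b=0$ or $c=0$, and then it agrees with a listed operation or with the identity.
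\end{proof}

\section{Existence of lattices}\label{sec:lat}

\subsection{An arithmetic criterion}

Let $G=\fa\ltimes N$ be the simply-connected group of a unimodular algebra \eqref{eqs}. The following criterion is a version, for this class, of the classical theory of lattices in solvable groups \cite{Aus}. We include a proof because $N$ need not be the nilradical and a lattice need not split.

\begin{proposition}\label{prop:crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has a lattice;
\item[(ii)] there are a lattice $\Lambda\subset\ft$ and a rational form $\fn_\Q$ of $\fn$ such that every $e^H$, $H\in\Lambda$, preserves $\fn_\Q$ and has characteristic polynomial in $\Z[x]$;
\item[(iii)] $G$ has a lattice of the form $\Gamma_\fa\ltimes\Gamma_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii). The ring $\Z[e^\Lambda]$ is a finitely generated $\Z$-module, so $e^\Lambda$ preserves a full $\Z$-lattice $L\subset\fn_\Q$. By Malcev's theorem \cite[Ch.~II]{Rag}, $\exp L$ generates a lattice $\Gamma_N$ of $N$, which is invariant. Any lattice $\Gamma_\fa\subset\fa$ mapping onto $\Lambda$ gives (iii). Clearly (iii) implies (i).

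Let $\Gamma$ be a lattice, and let $M$ be the nilradical of $G$. By Mostow's theorem \cite[Ch.~III]{Rag}, $\Gamma\cap M$ is a lattice of $M$, and the image $\Lambda$ of $\Gamma$ in $G/M=\ft$ is a lattice. The $\Z$-span of $\log(\Gamma\cap M)$ is a full lattice in $\fm$. It defines a rational form and is preserved by $\Ad\Gamma$. On $\fm$, each $\Ad\gamma$ is a product $u\,e^H$, with $H\in\Lambda$ and $u$ in the unipotent group $U=\Ad M$. It has the same characteristic polynomial as $e^H$, because $U$ acts trivially on the quotients of the lower central series.

Passing to a subgroup of finite index, we may assume that the Zariski closure $S$ of $e^\Lambda$ is connected, hence a torus. Since $\Ad(\Gamma\cap M)$ is Zariski dense in $U$, the closure of $\Ad\Gamma$ is $U\rtimes S$, and this group is defined over $\Q$. It has a maximal torus defined over $\Q$, which is conjugate to $S$ under $U(\R)$ \cite[18.2, 19.2]{Bor}. After conjugating $\Gamma$ by an element of $M$, the torus $S$ and the projection $U\rtimes S\to S$ are defined over $\Q$. Then every $e^H$, $H\in\Lambda$, is rational on $\fm$.

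Finally, the central elements of $\fm$ fixed by $e^\Lambda$ form a rational subspace containing $\fk$. A rational subspace $\fk'$ of it close to $\fk$ is complementary to $\fn$. The $e^\Lambda$-equivariant isomorphism $\fn\cong\fm/\fk'$ provides $\fn_\Q$.
\end{proof}

Call $e^H$ \emph{integral} if it preserves a rational form of $\fn$ and its characteristic polynomial is in $\Z[x]$. On any invariant rational subquotient, for instance $\fz$, $[\fn,\fn]$ or $\fn/\fz$, it then has an integer characteristic polynomial and determinant $\pm1$. If all its eigenvalues there have modulus one, they are roots of unity by Kronecker's theorem, and they become $1$ when $H$ is replaced by a multiple.

Put $\ft_0=\ft\cap i\R^k$. We say that $\ft_0$ is \emph{rational} if it is spanned by vectors in $i\Z^k$.

\begin{corollary}\label{cor:rank}
If $G$ has a lattice, then $\ft_0$ is rational. Moreover:
\begin{enumerate}
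\item[(i)] If $\fg$ is of type {\rm(I)}, then $G$ has a lattice if and only if $\ft$ is rational and $\fn$ has a rational form. Every quotient $(\Gamma_\fa\ltimes\Gamma_N)\backslash G$ is then finitely and holomorphically covered by the product of a complex torus and $\Gamma_N\backslash N$.
\item[(ii)] If $\dim\ft/\ft_0=1$, then $G$ has a lattice if and only if $\ft_0$ is rational and $e^H$ is integral for some $H\in\ft\setminus\ft_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
There are only finitely many monic integer polynomials of degree $2k$ with roots in a given disc. So the image of $\Lambda$ under $\Real\colon\C^k\to\R^k$ is discrete, and hence $\Lambda\cap\ft_0$ spans $\ft_0$. By Kronecker's theorem, $\Lambda\cap\ft_0\subset2\pi i\Q^k$. For the converses, take $\Lambda=\ft_0\cap2\pi i\Z^k$, adding the generator $H$ in (ii).

In case (i), a subgroup $\Gamma'\subset\Gamma_\fa$ of finite index acts trivially on $N$. As a complex manifold $G$ is $\C^n\times N$, and $\Gamma'\times\Gamma_N$ acts on it by translations on each factor.
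\end{proof}

We construct invariant rational forms in two ways. The second is the familiar doubling by a real quadratic field, compare \cite{LW}.

\begin{lemma}\label{lem:constr}
{\rm(a)} Let $\Sigma$ be an abelian group acting by semisimple maps on real vector spaces $V$ and $Z$, preserving rational structures on both. Let $\beta\colon\Lambda^2V\to Z$ be equivariant. Suppose that either $\dim Z=1$ and $\beta$ is non-degenerate, or $\dim Z=2$, $\dim V\in\{4,6\}$ and the Pfaffian of the pencil $\beta^*Z^*$ has simple roots. Then the two-step Lie algebra $(V\oplus Z,\beta)$ has a $\Sigma$-invariant rational form.

{\rm(b)} Let $u\in\R\setminus\{\pm1\}$ with $u+u^{-1}\in\Z$, and let $V_1=V_2=\R^2$. There is a rational structure on $V_1\oplus V_2$, preserved by $(u,u^{-1})$, for which every symmetric or skew rational matrix in $V_1^*\otimes V_2^*$ is a real multiple of a rational $2$-form.
\end{lemma}

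\begin{proof}
(a) Over $\C$, the maps satisfying the hypothesis form a single open orbit of $\GL(V)\times\GL(Z)$. This is clear for $\dim Z=1$. A pencil with simple Pfaffian roots is an orthogonal sum of two-dimensional blocks, one for each root, and $\mathrm{PGL}(2,\C)$ is transitive on triples of distinct points. Hence the differential $\mathfrak{gl}(V)\oplus\mathfrak{gl}(Z)\to\Hom(\Lambda^2V,Z)$ of the orbit map at $\beta$ is onto.

This differential is $\Sigma$-equivariant, so by complete reducibility it is onto on $\Sigma$-invariants. Thus the orbit of $\beta$ under the real centralizer of $\Sigma$ is open in the space of equivariant maps. That space is rational, so the orbit contains a rational point. We transport the rational structures by the corresponding element of the centralizer.

(b) Let $\Q(u)=\Q(\sqrt m)$, with conjugation $x\mapsto x'$, and take $\{(x,x'):x\in\Q(u)^2\}$. On a pair of such vectors, the $2$-form of a matrix $M$ takes the value $x^TMy'-x'^TM^Ty$. This lies in $\Q$ if $M$ is skew, and in $\sqrt m\,\Q$ if $M$ is symmetric.
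\end{proof}

\subsection{Lattices in arbitrary dimension}

Let $E$ be a product of totally imaginary number fields with $\dim_\Q E=2m$, and let $\iota\colon E\otimes\R\to\C^m$ be an isomorphism of $\R$-algebras. We call
$$\{z\in\C^m:(e^{z_1},\dots,e^{z_m})\in\iota(\mathcal O_E^\times)\}$$
a \emph{unit lattice} in $\C^m$.

\begin{theorem}\label{thm:latAH}
A group of type {\rm(A)} has a lattice if and only if $\ft$ is spanned by elements of a single unit lattice in $\C^k$. A group of type {\rm(H)} has a lattice if and only if $\mu=0$ and $\ft\subset\C^{r+2s}\times\C^p\times\{0\}$ is spanned by elements of $L_1\times L_2\times\{0\}$, for some unit lattices $L_1\subset\C^{r+2s}$ and $L_2\subset\C^p$.
\end{theorem}

\begin{proof}
We claim that a finitely generated subgroup $\Lambda\subset\C^m$ lies in a unit lattice if and only if $e^\Lambda$ preserves a rational structure of the real space $\C^m$ and has integer characteristic polynomials. In one direction, use the rational structure $\iota(E)$.

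In the other, $\Q[e^\Lambda]$ is a product of number fields $F$, in which the elements of $e^\Lambda$ are algebraic units, and the rational structure is a module $\bigoplus F^{m_F}$. If $F$ has a real embedding, the corresponding eigenspace is a complex subspace of real dimension $m_F$. So $m_F$ is even, and $F^{m_F}\cong F(i)^{m_F/2}$ as $F$-modules. The rational structure is therefore isomorphic to a product $E$ of totally imaginary fields on which $\Lambda$ acts through $\mathcal O_E^\times$. The real representations $E\otimes\R$ and $\C^m$ of $\Lambda$ are isomorphic, so their $m$ characters agree up to order and conjugation. Choosing $\iota$ accordingly proves the claim.

With Proposition~\ref{prop:crit}, this settles (A). In case (H), a lattice forces $\mu=0$, since $[\fn,\fn]$ is a rational line. The claim then applies to $\fn/\fz\cong\C^{r+2s}$. It also applies to the quotient of $\fz$ by a rational plane of fixed vectors, which is isomorphic to $\C^p$ as a representation of $\Lambda$. Conversely, $\fn=\heis_{2r+4s+1}\oplus\C^p\oplus\R$ equivariantly. The claim and Lemma~\ref{lem:constr}(a) give the required rational form.
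\end{proof}

\subsection{Lattices in dimensions six and eight}

Let
$$\cU=\{(u,v)\in\C^2:\ |u|\ne1,\ |uv|=1,\ (x-u)(x-\bar u)(x-v)(x-\bar v)\in\Z[x]\}.$$
This set contains $(\varepsilon,\varepsilon^{-1})$ for every real quadratic unit $\varepsilon$ of norm one. We shall use that a semisimple real matrix with characteristic polynomial in $\Z[x]$ is conjugate to an integer matrix, namely to a direct sum of companion matrices.

\begin{theorem}\label{thm:lat6}
The group of $\fs_1$ has a lattice. For the other algebras of {\rm\cite[Theorem 1.7]{AOUV}}, a lattice exists exactly under the conditions of Table~\ref{tab:six}.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|l|}
\hline
&weights&a lattice exists\\\hline
$\fs_2$, $\fs_3$&$(ib,0)$, $(ib,ic)$&always\\
$\fs_4$, $\fs_9$, $\fs_{12}$&$(a,-a)$, $(-a,a+ib)$, $(a+ib,-a-ib)$&always\\
$\fs_7^\alpha$, $\fs_{11}^\alpha$&$(ib,i\alpha b)$, $(a+ib,-a+i\alpha b)$&iff $\alpha\in\Q$\\
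$\fs_5^\alpha$&$(a,(-1+i\alpha)a)$&iff $\alpha\log\varepsilon\in\pi\Q$ for a real quadratic unit $\varepsilon>1$\\
$\fs_6^{\alpha,\beta}$, $\fs_8^\alpha=\fs_6^{\alpha,1}$&$((\alpha+i)a,(-\alpha+i\beta)a)$&iff $\log|u|=\alpha\arg u$ and $\arg v=\beta\arg u$\\
$\fs_{10}^{\alpha,\beta}$&$(a+ib,-a+i\alpha(a-\beta b))$&iff $\alpha\beta\in\Q$ and $\alpha\log|u|=\arg v+\alpha\beta\arg u$\\\hline
\end{tabular}
\medskip
\caption{Dimension six. The forms appearing in each entry are linearly independent. The last two conditions must hold for some $(u,v)\in\cU$ and some determinations of the arguments.}\label{tab:six}
\end{table}

\begin{proof}
The weights are read from the equations in \cite{AOUV}. For example, for $\fs_{10}^{\alpha,\beta}$ take $\om^1=e^1+ie^2$, $\om^2=e^3+ie^4$, $a=e^5+\beta e^6$ and $b=e^6$. Corollary~\ref{cor:rank}(i) settles $\fs_1,\fs_2,\fs_3$ and $\fs_7^\alpha$.

In the other cases, by Corollary~\ref{cor:rank}(ii), a lattice exists if and only if $\ft_0$ is rational and $\exp\ft$ meets $\cU$. For $\fs_{11}^\alpha$ and $\fs_{10}^{\alpha,\beta}$, the line $\ft_0$ is spanned by $(i,i\alpha)$ and $(i,-i\alpha\beta)$ respectively. For the remaining algebras $\ft_0$ is always rational. For $\fs_4,\fs_9,\fs_{11}^\alpha$ and $\fs_{12}$, the group $\exp\ft$ contains $(\varepsilon,\varepsilon^{-1})$ for every $\varepsilon>0$. The last two rows are now restatements of the criterion.

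For $\fs_5^\alpha$, suppose that $(e^t,e^{(-1+i\alpha)t})\in\cU$. Then $e^t$ is an irrational unit and a double root of the quartic, so the quartic is the square of its minimal polynomial. Hence $e^t$ is a quadratic unit and $\alpha t\in\pi\Z$. Conversely, if $\alpha\log\varepsilon\in\pi\Q$, take for $t$ an even multiple of $\log\varepsilon$ with $\alpha t\in2\pi\Z$.
\end{proof}

\begin{remark}
The theorem shows that the family of parameters found in \cite[Proposition 1.18]{AOUV} for $\fs_5^\alpha$ is complete. On the other hand, the condition $\beta\in\Q$, stated as necessary for $\fs_6^{\alpha,\beta}$ in \cite[Remark 1.17]{AOUV}, is not necessary.

Indeed, $x^4-x+1$ has no real roots, and its reductions modulo $2$ and $3$ show that its Galois group is $S_4$. Label its roots $u,\bar u,v,\bar v$ with $|u|>1$, and choose determinations with $\arg u>\arg v>0$. The resulting $\alpha>0$ and $\beta\in(0,1)$ give a group with a lattice. If $\beta=p/q$, then $(u/\bar u)^p=(v/\bar v)^q$. The transposition of $v$ and $\bar v$ gives $(v/\bar v)^{2q}=1$. By double transitivity $(v/u)^{2q}=1$, which is absurd.
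\end{remark}

The following condition appears in Tables~\ref{tab:eight} and~\ref{tab:ten}.
\begin{enumerate}
\item[(L)] $\ft_0$ is rational and, if $\ft\ne\ft_0$, then $\exp\ft$ contains an element $(u,v,1,\dots,1)$ with $(u,v)\in\cU$.
\end{enumerate}

\begin{theorem}\label{thm:lat8}
A group of Table~\ref{tab:eight} has a lattice if and only if the condition in the last column holds. The group $\R^4\ltimes\C^2$ of Theorem~\ref{thm:eight} has a lattice.
\end{theorem}

\begin{proof}
Every $\fn$ in the table has a rational form, so the groups of type (I) are covered by Corollary~\ref{cor:rank}(i). Outside row A, it remains to consider $a\ne0$, where Corollary~\ref{cor:rank}(ii) applies. In rows H1 and 2, the determinant of $e^H$ on $[\fn,\fn]$, respectively on $\fz$, is $e^{2a(H)}$, respectively $e^{-a(H)}$. So there is no lattice.

In rows H3 and 1, an integral $e^H$ has eigenvalues of modulus one on $\fz$ and an integer characteristic polynomial on $\fn/\fz$. A multiple of $H$ then gives (L). The converse follows from Lemma~\ref{lem:constr}(a).

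In rows 4 and 6, by the proof of Lemma~\ref{lem:planes}, the plane $P(d\om^3)$ is equivalent to
\begin{equation}\label{sym}
\left\langle\begin{pmatrix}1&0\\0&0\end{pmatrix},\begin{pmatrix}1&0\\0&1\end{pmatrix}\right\rangle,\quad\text{respectively}\quad
\left\langle\begin{pmatrix}1&0\\0&0\end{pmatrix},\begin{pmatrix}0&1\\1&0\end{pmatrix}\right\rangle .
\end{equation}
So Lemma~\ref{lem:constr}(b) applies. Finally, for $\R^4\ltimes\C^2$ we have $\ft_0=i\R^2$ and $(\varepsilon,\varepsilon^{-1})\in\exp\ft$ for all $\varepsilon>0$.
\end{proof}

\section{Solvmanifolds of splitting type in dimension ten}\label{sec:ten}

\noindent In dimension ten the only case not yet covered is $k=4$ with $\dim[\fn,\fn]\ge2$. Besides (L), we need two further conditions. Each of them includes the requirement that $\ft_0$ be rational.
\begin{enumerate}
\item[(L$'$)] $\exp\ft$ contains an element $(u,v,|u|^2,|v|^2)$ with $(u,v)\in\cU$ and $|u|^2+|v|^2\in\Z$.
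\item[(L$''$)] $\exp\ft$ contains an element $(u,u^{-1},w,1)$ with $|u|\ne1$ and
$$(x-u)(x-\bar u)(x-u^{-1})(x-\bar u^{-1})(x-w)(x-\bar w)\in\Z[x].$$
\end{enumerate}

\begin{theorem}\label{thm:ten}
Let $\fg=\fa\ltimes\fn$ have a complex structure of splitting type with $k=4$ and $\dim[\fn,\fn]\ge2$, and suppose that $\fg$ is not of type {\rm(I)}. Then $G$ has a lattice if and only if $\fg$ is isomorphic to an algebra of Table~\ref{tab:ten} satisfying the condition in the last column. For fixed $n$ the thirteen families are pairwise disjoint, and each contains groups with lattices.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
&$d\om^3$&$d\om^4$&weights&lattice\\\hline
i&$\om^{1\bar1}$&$\om^{2\bar2}$&$(a+ib,-a+ic,2a,-2a)$&(L$'$)\\
ii&$\om^{12}$&$\om^{1\bar2}$&$(a+ib,-a+ic,i(b+c),i(b-c))$&(L)\\
iii&$\om^{12}$&$\Theta$&$(a+ib,-a+ib,2ib,0)$&(L)\\
iv&$\om^{12}+\om^{1\bar2}$&$\Theta$&$(a,-a,0,0)$&always\\
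v&$0$&$\om^{12}$&$(a+ib,-a+ic,if,i(b+c))$&(L)\\
vi&$0$&$\om^{12}+\om^{3\bar3}$&$(a+ib,-a-ib,if,0)$&(L$''$)\\
vii&$0$&$\Theta+i\om^{3\bar3}$&$(a+ib,-a+ib,if,0)$&(L)\\
viii&$0$&$\om^{12}+\Theta+\xi\om^{3\bar3}$, \ $\xi\in\{0,1,\sqrt3+i\}$&$(a,-a,if,0)$&(L)\\
ix&$0$&$2\om^{12}+\Theta+\xi\om^{3\bar3}$, \ $\xi\in\{0,1,i\}$&$(a,-a,if,0)$&(L)\\\hline
\end{tabular}
\medskip
\caption{The case $k=4$. Here $d\om^1=d\om^2=0$ and $a\ne0$.}\label{tab:ten}
\end{table}

\subsection{Restrictions imposed by a lattice}

We use algebraic units in the manner of the classification of Anosov Lie algebras by Lauret and Will \cite{LW}. Here eigenvalues of modulus one are allowed, and the complex structure supplies additional constraints.

\begin{proposition}\label{prop:structure}
Under the hypotheses of Theorem~\ref{thm:ten}, suppose that $G$ has a lattice. Then either $\fg$ is in row {\rm i}, or there is a decomposition $\fn=V_1\oplus V_2\oplus\fc$, invariant under $J$ and $\ft$, with the following properties:
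\begin{enumerate}
\item[(1)] $V_1$ and $V_2$ are complex lines of weights $a+ib_1$ and $-a+ib_2$, with $a\ne0$, and $\fc$ is a subalgebra with purely imaginary weights;
\item[(2)] $[V_j,V_j]=[\fc,V_j]=0$ and $[V_1,V_2]\subset\fc\cap\fz$;
\item[(3)] $\dim(\fz\cap V_1)=\dim(\fz\cap V_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Lambda$ and $\fn_\Q$ as in Proposition~\ref{prop:crit}. Choose $H\in\Lambda$ with $a_j(H)\neq0$ whenever $a_j\ne0$, and put $A=e^H$. Replacing $H$ by a multiple, we assume that $1$ is the only root of unity that can be an eigenvalue of $A$. The spaces $\fn_0=\ker(A-1)$ and $W=\mathrm{im}(A-1)\neq0$ are rational and invariant under $J$ and $\ft$, and $[\fn_0,W]\subset W$. Let $\chi$ be the characteristic polynomial of $A$ on $W$.

Every irreducible factor $q$ of $\chi$ has constant term $\pm1$. By Kronecker's theorem it has roots both inside and outside the unit circle. Real roots of $\chi$ have even multiplicity, because $A$ commutes with $J$. So $\chi$ is a product of \emph{blocks}, each of which is either an irreducible $q$ without real roots, or the square of an irreducible $q$ with a real root. Every block has even degree at least $4$. Hence there is a single block, or there are two blocks of degree $4$. The roots of a block of degree $4$ are $u,\bar u,v,\bar v$, with $|uv|=1$ and $|u|\neq1$.

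\emph{One block.} We first show that $[\fn,\fn]\subset\fn_0$. Suppose that $\chi$ is irreducible. Then the rational invariant subspace $W\cap[\fn,\fn]$ is $0$ or $W$. It cannot be $W$, for then $A$ would be trivial on $\fn/[\fn,\fn]$, and hence on $\fn$ by semisimplicity. So $[\fn,\fn]\subset\fn_0$.

Suppose that $\chi=q^2$, so $\deg q\le4$. We claim that no relation $\gamma=\alpha\beta$ holds among the roots of $q$. If $\alpha=\beta$, Galois conjugation shows that the square of every root is a root, which fails for a root of maximal modulus. So $\alpha,\beta,\gamma$ are distinct, since $1$ is not a root. If $\deg q=3$, then $\gamma^2=\pm1$, which is impossible. If $\deg q=4$, the fourth root is $\pm\gamma^{-2}$. Then $z\mapsto\pm z^{-2}$ maps roots to roots, which fails for a root maximizing $|\log|z||$. The claim follows, and it gives $[W,W]\subset\fn_0$.

Now let $V$ be the eigenspace of a real root of $q$, which is a complex line. By nilpotency, $[\fn_0,V]$ is a proper subspace of $V$, and the centralizer of $\fn_0$ in $V$ is non-zero. By Lemma~\ref{lem:line} this centralizer is all of $V$. Thus the centralizer of $\fn_0$ in $W$ is a rational invariant subspace on which a root of $q$ has multiplicity two, so it is $W$. Again $[\fn,\fn]\subset\fn_0$.

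As $\fn$ is not abelian, $\deg\chi\ne8$. If $\deg\chi=6$, then $\fn_0$ is abelian, so $[W,W]\ne0$ and two roots have product $1$. The irreducible factor is then reciprocal, and hence of even degree. So $\chi$ is irreducible without real roots. Its roots off the unit circle come in quadruples $u,\bar u,u^{-1},\bar u^{-1}$, so there are exactly four of them. The same count holds if $\deg\chi=4$.

In both cases $A$ expands one complex line $V_1$, contracts another $V_2$, and has eigenvalues of modulus one on a complementary subalgebra $\fc$. Property (1) follows from the choice of $H$ and unimodularity. Property (2) follows from $[\fn,\fn]\subset\fn_0$ and the Jacobi identity. Property (3) follows from $\det A|_\fz=\pm1$.

\emph{Two blocks.} Here $\fn=W$. The logarithms of the moduli of the eigenvalues grade $\fn$, and they take values $\pm x,\pm y$ with $0<x\le y$. Since $\fn$ is not abelian, $y=2x$. Let $\fn_j$, for $j=\pm1,\pm2$, be the complex line of degree $jx$. The spaces $U_j=\fn_j\oplus\fn_{-j}$ correspond to the two blocks, so they are rational. The space
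$$I=[U_2,U_1]=[\fn_2,\fn_{-1}]\oplus[\fn_{-2},\fn_1]\subset U_1$$
is rational and invariant, and it is a proper subspace of $U_1$ by nilpotency. Since $\det A|_I=\pm1$, its two summands have the same dimension, $0$ or $1$. If they are lines, both pairings are non-degenerate by Lemma~\ref{lem:line}. Then $[U_2,I]=I$, contradicting nilpotency. So $I=0$.

The only remaining brackets are $[\fn_{\pm1},\fn_{\pm1}]\subset\fn_{\pm2}$. Both are non-zero, because $\det A|_{[\fn,\fn]}=\pm1$. Hence we may take $d\om^3=\om^{1\bar1}$ and $d\om^4=\om^{2\bar2}$. The weights are $(\lambda_1,\lambda_2,2a_1,2a_2)$, and unimodularity gives row i.
\end{proof}

\subsection{The Lie algebras and their lattices}

\begin{proposition}\label{prop:list}
If $k=4$, $\dim[\fn,\fn]\ge2$ and $\fn$ has a decomposition satisfying {\rm(1)--(3)}, then $\fg$ belongs to exactly one of the twelve families in rows {\rm ii--ix}.
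\end{proposition}

\begin{proof}
Let $P\subset V_1^*\otimes V_2^*$ be the span of the components of the bracket $V_1\times V_2\to\fc$. It is $\ft$-invariant. If $\dim P=2$, then $P$ contains an invertible matrix. Otherwise its elements would have a common kernel in exactly one of $V_1$ and $V_2$, against (3). The algebra $\fc$ is abelian or $\heis_3\oplus\R$.

\emph{Suppose that $\fc$ is abelian.} Then $\dim P\ge2$. The pair $(\fn,\ft)$ is determined by $V_1$, $V_2$, $P$ and the action on an invariant complement $R$ of $[V_1,V_2]$ in $\fc$. If $\dim P=4$, we get row ii. If $\dim P=2$, then $R$ has weights $\pm if$, and Lemma~\ref{lem:planes} gives row v, or rows viii and ix with $\xi=0$.

Let $\dim P=3$. Then $R$ and the annihilator $P^\perp\subset V_1\otimes V_2$ are invariant lines, so they have weight zero. If $(b_1,b_2)\ne0$, we may assume $b_1=b_2$ after conjugating $\om^2$. Then $P$ is the sum of $P(\om^{12})$ and a line in $P(\om^{1\bar2})$. Multiplying $\om^2$ by a phase makes this line $\R\,i\Theta$, which is row iii. If $b_1=b_2=0$, the orbit of $P$ under $\GL(V_1)\times\GL(V_2)$ is determined by the rank of a generator of $P^\perp$. In rows iii and iv we have, respectively,
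\begin{equation}\label{hyper}
P=\langle e^{13}-e^{24},\,e^{14}+e^{23},\,e^{14}-e^{23}\rangle,\qquad P=\langle e^{13},\,e^{14}+e^{23},\,e^{14}-e^{23}\rangle,
\end{equation}
and these have ranks two and one.

\emph{Suppose that $\fc=\heis_3\oplus\R$.} Its weights are $(if,0)$, and its centre is a plane of weight zero containing $[V_1,V_2]$. In a suitable real coframe $\tau^1,\tau^2$ of this plane,
$$d\tau^1=M_1+i\om^{3\bar3},\qquad d\tau^2=M_2,$$
where $M_1,M_2$ have weight zero and span $P$. Also $M_2\ne0$, since $\dim[\fn,\fn]\ge2$. We may rescale $M_2$ and add multiples of it to $M_1$. We may also rescale $M_1$, compensating by rescaling or conjugating $\om^3$. So the bracket is determined by the flag $\R M_2\subset P$.

If $\dim P=1$, then $P$ is of type $(1,1)$ by Lemma~\ref{lem:line}. Rescaling $\om^2$ gives $P=\R\,i\Theta$, which is row vii. If $\dim P=2$, we apply Lemma~\ref{lem:planes}. For $P=P(\om^{12})$, multiplying $\om^1$ by a phase is transitive on the lines of $P$, and we get row vi.

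In the other two cases $b_1=b_2=0$, and $P$ is equivalent to a matrix subalgebra $\R\times\R$ or $\R[x]/(x^2)$. Multiplication by units is transitive on the lines spanned by invertible matrices. The second algebra has one singular line, and the two singular lines of the first are exchanged by conjugation. So the flag depends only on whether $\det M_2=0$. For $d\om^4=\Omega+\xi\om^{3\bar3}$ with $\xi\neq0$, we can take $M_2=\Real\xi\,\Real\Omega+\Imag\xi\,\Imag\Omega$. By \eqref{det}, the two non-zero values of $\xi$ in each of rows viii and ix realize the two possibilities.

The real parts of the weights determine $\fc$ and the pair $\{V_1,V_2\}$. So the invariants used to separate the cases depend only on $(\fn,\ft)$, and the families are disjoint by Lemma~\ref{lem:iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
All rows are homogeneous and unimodular, and row i is the only one with a non-zero real weight on $\fz$. By Propositions~\ref{prop:structure} and~\ref{prop:list}, it remains to verify the last column. In all rows $\dim\ft/\ft_0=1$, so we use Corollary~\ref{cor:rank}(ii).

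Let $e^H$ be integral, with $a(H)\ne0$. In row i, the characteristic polynomials on $\fn/\fz$ and $[\fn,\fn]$ give (L$'$). In row vi, the one on $\fn/\fz$ gives (L$''$). In the other rows it suffices to show that the eigenvalues on $\fc$ are roots of unity, for then a multiple of $H$ gives (L). In rows ii--v this holds because $\fc=\fz$. In row vii, the forms of rank two in the pencil $P(d\om^4)$ make up a unique line, even over $\C$, so this line is rational. Its kernel $V_1\oplus V_2\oplus\fz$ is then rational, and Kronecker's theorem applies to the quotient. In rows viii and ix, $e^H=(u,u^{-1},w,1)$ with $u$ real. Either $w=\pm1$, or $w$ and $\bar w$ are the only simple roots of the characteristic polynomial. In the latter case they form a Galois-stable set, so they are roots of unity.

Conversely, we show that the elements in (L), (L$'$) and (L$''$) are integral. In rows i, v and vi we apply Lemma~\ref{lem:constr}(a) to $\fn$ without its abelian factor. The Pfaffians are, up to constants, $xy$, $x^2+y^2$ and $y(x^2+y^2)$. The abelian factor has eigenvalues $|u|^2,|v|^2$ in row i, and is fixed in row v. In row vii we have $\fn=\heis_5\oplus\heis_3$, and we apply the same lemma to the first summand.

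In the remaining rows, the element in (L) satisfies $uv=u\bar v=1$. So $u$ is real and $u+u^{-1}\in\Z$, and we use Lemma~\ref{lem:constr}(b). The space $P$ is spanned by symmetric and skew rational matrices: this is clear in row ii, and follows from \eqref{hyper} and \eqref{sym} in the others. When $\xi\ne0$, we take for $M_1,M_2$ the two matrices in \eqref{sym}, in the order dictated by $\det M_2$. Rescaling the central forms and $\om^3$ then gives rational structure equations.

Finally, the conditions hold in every row when $b=c=f=0$.
\end{proof}

\begin{corollary}\label{cor:ten}
Let $X$ be a solvmanifold of splitting type of real dimension at most ten. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $X$ is finitely and holomorphically covered by the product of a complex torus and a complex nilmanifold.
\item[(ii)] The Lie algebra of $X$ is not of type {\rm(I)}. It appears in Theorem~\ref{thm:AH}, Table~\ref{tab:eight} or Table~\ref{tab:ten}, and it satisfies the corresponding lattice condition.
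\end{enumerate}
Conversely, every algebra in these lists that satisfies its lattice condition, in any dimension, underlies a solvmanifold of splitting type.
\end{corollary}

\begin{proof}
Type (I) gives (i), by Corollary~\ref{cor:rank}. Otherwise some element of the lattice acts with an eigenvalue off the unit circle. Then $\pi_1(X)$ is not virtually nilpotent, so (i) fails. Since $k\le4$, (ii) follows from the previous theorems.

For the converse, Proposition~\ref{prop:crit} provides a split lattice, and it remains to check the cohomological condition in Definition~\ref{def}. It holds for every six-dimensional nilmanifold \cite{FRR}. In Theorem~\ref{thm:AH} and Table~\ref{tab:ten}, $\fn$ is at most two-step and its centre is $J$-invariant. So $\Gamma_N\backslash N$ is a principal holomorphic torus bundle over a torus, and invariant forms compute its Dolbeault cohomology \cite{CFGU,Rol}.
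\end{proof}

\begin{remark}\label{rem:limit}
Let $\mathfrak l$ be a nilpotent Lie algebra of even dimension, and let $\fs=\R^2\ltimes\C$ be the four-dimensional algebra with weight $ib\ne0$. Then $\fs\oplus\mathfrak l$ admits a complex structure of splitting type if and only if $\mathfrak l$ admits a complex structure. One direction is given by the product structure. For the other, take a decomposition with $\dim\fk\le1$. Lemma~\ref{lem:iso} identifies $\mathfrak l$ with the $J$-invariant subalgebra $\fn^\ft$. The same argument applies to $\fs_4\oplus\mathfrak l$.

So a complete list in dimension twelve, or a list of the algebras not of type (I) in dimension fourteen, would contain the classification of the eight-dimensional nilpotent Lie algebras with a complex structure. In dimension ten, the algebras we have not listed are those with $k=4$ and $\dim[\fn,\fn]\ge2$ that are of type (I) or whose group has no lattice.
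\end{remark}

\end{document}
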